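# Short proofs of the axiomatisability theorems for CCS modulo rooted branching bisimilarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aceto, Castiglioni, Ingólfsdóttir and Luttik proved that rooted branching bisimilarity has no finite ground-complete axiomatisation over recursion-free CCS. We prove this from three short lemmas. The same proof covers every congruence between strong bisimilarity and rooted weak bisimilarity. We also give a short proof of their second main theorem, the completeness of an axiom system with left merge and communication merge. Neither proof uses unique parallel decomposition or a semantics of open terms, and both work with a single action name.

## 1. Introduction

Here CCS means CCS without recursion, restriction and relabelling, over any nonempty set of action names. The two main theorems of [1] are the following.

**Theorem A.** *Rooted branching bisimilarity has no finite, sound, ground-complete equational axiomatisation over CCS.*

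**Theorem B.** *Over CCS with left merge and communication merge, the axiom system $\mathcal E_{\rm RBB}$ of Section 4 proves every equation, open or closed, that is sound for rooted branching bisimilarity.*

### Previous work

Moller [4] proved the analogue of Theorem A for strong bisimilarity. His method, which we also follow, is to find a property of terms that derivations from a given finite axiom system preserve. A negative result for weak congruences on open terms appeared in [5]. The strongest form of Theorem A that I know is in [2], which covers all congruences between rooted branching and rooted weak bisimilarity.

The analogue of Theorem B for strong bisimilarity was proved in [6], using a distinguishing substitution and unique parallel decomposition. The study of the weak case continues in [3]. The detailed comparisons below are with the full version of [1].

### What is new

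The contribution is the two proofs.

For Theorem A, the invariant in [1] is "having a summand equivalent to $a\parallel p_n$", for a certain process $p_n$. To maintain it, [1] develops an auxiliary semantics of configurations, unique parallel decomposition, five lemmas on factors of the test processes, and a nested case analysis. It also needs Moller's saturation of axiom systems.

Our invariant is just *having an unguarded parallel composition of two processes that can both move*. On the relevant instances of an axiom, it holds exactly when a second instance has a $\tau$-transition. Soundness therefore preserves it at once. Provoking a synchronisation by changing a substitution is an idea already used in [1] and [7], and our test equations are a variant of those in [1]. The saving is that we never examine the target of the synchronisation. None of the machinery just listed is needed, and the result of [2] follows too.

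For Theorem B, [1] defines bisimilarity on configurations and must show that it agrees with bisimilarity of all closed instances. We replace this by one explicit substitution, which is decoded by counting actions. The normal forms and the idea of a distinguishing substitution come from [6]. The closing induction is the standard one, as in [1, 8].

No axiomatisability or decomposition result is assumed. Our proof of Theorem A uses communication, so it does not reprove Moller's theorem for pure interleaving.

## 2. Preliminaries

Visible actions $\alpha,\beta$ are names and co-names, with $\bar{\bar\alpha}=\alpha\ne\bar\alpha$. The letter $\mu$ ranges over visible actions and $\tau$. Fix a name $a$.

CCS terms are built from $0$ and variables by prefixing $\mu.t$, choice $t+u$ and parallel composition $t\parallel u$. The language $\mathrm{CCS_{LC}}$ adds left merge $t\lfloor u$ and communication merge $t\mid u$. We write $\mu$ for $\mu.0$, and put $a^0=0$ and $a^{k+1}=a.a^k$.

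A *process* is a closed term. Transitions are given by these rules:

- $\mu.p\xrightarrow{\mu}p$, and $p+q$ has the transitions of $p$ and of $q$.
- If $p\xrightarrow{\mu}p'$, then $p\parallel q\xrightarrow{\mu}p'\parallel q$, $\;q\parallel p\xrightarrow{\mu}q\parallel p'$ and $p\lfloor q\xrightarrow{\mu}p'\parallel q$.
- If $p\xrightarrow{\alpha}p'$ and $q\xrightarrow{\bar\alpha}q'$, then $p\parallel q$ and $p\mid q$ have a $\tau$-transition to $p'\parallel q'$.

Each transition decreases the number of prefixes. A process is *live* if it has a transition, and *dead* otherwise. Write $\Rightarrow$ for zero or more $\tau$-steps, and $\overset{\mu}{\Rightarrow}$ for $\Rightarrow\xrightarrow{\mu}\Rightarrow$.

Each relation below is the largest symmetric relation such that, for related $p,q$, every transition $p\xrightarrow{\mu}p'$ is answered as shown.

| Bisimilarity | Answer |
|---|---|
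| weak, $\sim_w$ | $q\overset{\mu}{\Rightarrow}q'\sim_w p'$, or else $\mu=\tau$ and $p'\sim_w q$ |
| rooted weak, $\sim_{rw}$ | $q\overset{\mu}{\Rightarrow}q'\sim_w p'$ |
| branching, $\sim_b$ | $q\Rightarrow q''\xrightarrow{\mu}q'\sim_b p'$ with $q''\sim_b p$, or else $\mu=\tau$ and $p'\sim_b q$ |
| rooted branching, $\sim_{rb}$ | $q\xrightarrow{\mu}q'\sim_b p'$ |

An equation is *sound* for an equivalence if all its closed instances have equivalent sides. An axiom system is *ground-complete* if it proves all sound closed equations.

We use these textbook facts [9, 10]:

- All four relations are equivalences that contain strong bisimilarity and are contained in $\sim_w$. Also ${\sim_{rb}}\subseteq{\sim_{rw}}$.
- $\sim_{rw}$ is a congruence for CCS. Parallel composition preserves $\sim_b$, and consequently $\sim_{rb}$ is a congruence for $\mathrm{CCS_{LC}}$.
- Up to strong bisimilarity, $\parallel$ is associative and commutative, every dead process is a unit for it, and $a^i\parallel a^j$ equals $a^{i+j}$.
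- *Stuttering* (used only for Theorem B): if $p\Rightarrow p'\Rightarrow p''\sim_b p$, then $p'\sim_b p$.

A *run* is a sequence of transitions ending in a dead process. Its *weight* is the number of $a$'s in it minus the number of $\bar a$'s. Let $W(p)$ be the finite nonempty set of weights of runs of $p$. Put
$$\mathrm{lo}(p)=\min W(p),\qquad \mathrm{hi}(p)=\max W(p).$$

**Lemma 1.** *If $p\sim_w q$, then $W(p)=W(q)$. Moreover, $\mathrm{lo}$ and $\mathrm{hi}$ are additive over $\parallel$.*

*Proof.* The process $q$ can match the visible actions of any run of $p$, reaching a process weakly bisimilar to a dead one. From there only $\tau$-steps are possible, so this extends to a run of the same weight.

A run of $p\parallel q$ splits into a run of $p$ and a run of $q$. The total weight is unchanged, because complementary actions have opposite weights. Conversely, any runs of $p$ and $q$ can be performed one after the other. ∎

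## 3. Proof of Theorem A

In this section all terms are CCS terms. For $n\ge1$, put
$$R_i=a+a^i\quad(2\le i\le n+1),\qquad R=\sum_{i=2}^{n+1}a.R_i,$$
and consider the equation
$$a\parallel R\;=\;a.R+\sum_{i=2}^{n+1}a.(a\parallel R_i).\tag{$e_n$}$$
It is sound for strong bisimilarity, since the right side lists the transitions of the left.

**Theorem A′.** *No finite set of CCS equations that is sound for $\sim_{rw}$ proves every $e_n$.*

This implies Theorem A, and the same statement for every congruence between strong bisimilarity and $\sim_{rw}$.

### The invariant

Fix $n$, and let $\mathcal D$ consist of $R$ and the processes $a\parallel R_i$. We have
$$W(R_i)=\{1,i\},\qquad W(R)=\{2,\dots,n+2\},\qquad W(a\parallel R_i)=\{2,i+1\}.$$
In particular, $\mathrm{lo}(D)=2$ for all $D\in\mathcal D$.

Call a process $p$ **good** if it has no $\tau$-transition, and $p\overset{\alpha}{\Rightarrow}p'$ implies that $\alpha=a$ and $p'\sim_w D$ for some $D\in\mathcal D$. Both sides of $e_n$ are good, and goodness is invariant under $\sim_{rw}$.

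An occurrence of a subterm is *unguarded* if it is not beneath a prefix. Call a process **forked** if it has an unguarded subterm $q\parallel r$ with $q$ and $r$ both live. The left side of $e_n$ is forked and the right side is not.

A dead process has no live unguarded subterm. The definitions therefore give:

- **(S)** If $p+q$ is good, so are $p$ and $q$. The sum is forked iff $p$ or $q$ is.
- **(Z)** If $q$ is dead, then $p\parallel q$ is good iff $p$ is good, and forked iff $p$ is forked. The same holds for $q\parallel p$.

**Lemma 2.** *If $q\parallel r$ is good and $q,r$ are live, then $q$ or $r$ has at least $n$ transitions.*

*Proof.* By goodness, every run of $q\parallel r$ starts with $a$ and contains only $a$ and $\tau$. The same then holds for runs of $q$ and of $r$, so $\mathrm{lo}(q),\mathrm{lo}(r)\ge1$. Goodness also gives
$$\mathrm{lo}(q)+\mathrm{lo}(r)=\mathrm{lo}(q\parallel r)=1+2=3.$$
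By symmetry assume $\mathrm{lo}(q)=1$. Then $q\overset{a}{\Rightarrow}z$ for some dead $z$, so $q\parallel r\overset{a}{\Rightarrow}z\parallel r\sim_w r$. Hence $r$ is weakly bisimilar to a member of $\mathcal D$.

Suppose $r\sim_w a\parallel R_i$. Then $r\overset{a}{\Rightarrow}r'\sim_w a\parallel a^{i-1}$ for some $r'$. Thus $q\parallel r\overset{a}{\Rightarrow}q\parallel r'$ with $\mathrm{lo}(q\parallel r')=1+i>2$, contradicting goodness.

So $r\sim_w R$. Each transition of $r$ then leads to a process weakly bisimilar to some $R_i$, and the runs starting with that transition have weight $2$ or $i+1$. As $W(r)=W(R)$ contains $n$ numbers greater than $2$, there are at least $n$ transitions. ∎

### Testing the invariant

Given a closed substitution $\sigma$, define another by
$$\rho(x)=\begin{cases}0&\text{if $\sigma(x)$ is dead,}\\ a+\bar a&\text{if $\sigma(x)$ is live and not forked,}\\ a+\bar a+\tau&\text{if $\sigma(x)$ is forked.}\end{cases}$$

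**Lemma 3.** *Suppose that $t$ has fewer than $n$ prefix occurrences and $\sigma(t)$ is good. Then $\sigma(t)$ is forked iff $\rho(t)$ has a $\tau$-transition.*

*Proof.* The transition rules give two facts about any term $v$ and closed substitution $\theta$.

1. $\theta(v)$ is live iff $v$ has an unguarded prefix, or an unguarded variable $x$ with $\theta(x)$ live. In particular, $\sigma(v)$ is live iff $\rho(v)$ is.
2. The $\alpha$-transitions of $\theta(v)$ are those induced by the unguarded $\alpha$-prefixes of $v$, one for each, and by the $\alpha$-transitions of $\theta(x)$ for unguarded variables $x$.

We use induction on $t$. For a variable, the claim is the definition of $\rho$. If $t$ is $0$ or $\mu.t'$, both conditions fail, since goodness forces $\mu=a$. For a sum, use (S) and induction. For $t=t_1\parallel t_2$ with some $\sigma(t_j)$ dead, $\rho(t_j)$ is dead too, so use (Z) and induction.

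It remains to treat $t=t_1\parallel t_2$ with both $\sigma(t_j)$ live. Then $\sigma(t)$ is forked, and all transitions of both $\sigma(t_j)$ have label $a$. By Lemma 2, one of them, say $\sigma(t_2)$, has at least $n$ transitions. These cannot all come from prefixes of $t_2$. So $t_2$ has an unguarded variable $x$ with $\sigma(x)$ live, and $\rho(t_2)$ has an $\bar a$-transition.

An $a$-transition of $\sigma(t_1)$ comes from an unguarded $a$-prefix, or from an unguarded variable $y$ with $\sigma(y)$ live. In either case $\rho(t_1)$ has an $a$-transition. The two synchronise, so $\rho(t)$ has a $\tau$-transition. ∎

### Proof of Theorem A′

Let $\mathcal E$ be finite and sound for $\sim_{rw}$. Choose $n$ greater than the number of prefix occurrences in either side of any axiom.

A derivation of a closed equation can be taken to use only closed instances of axioms, reflexivity, symmetry, transitivity and the congruence rules. To see this, push substitutions to the axioms and replace any remaining variables by $0$. The two sides of each derived equation are related by $\sim_{rw}$. So they are both good or both not good, and both live or both dead.

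We show by induction on the derivation that *if $\mathcal E\vdash p=q$ and $p,q$ are good, then $p$ is forked iff $q$ is*.

- **Axiom instance $\sigma(t)=\sigma(u)$.** Soundness gives $\rho(t)\sim_{rw}\rho(u)$. So one has a $\tau$-transition iff the other does. Apply Lemma 3 to $t$ and to $u$.
- **Reflexivity, symmetry, transitivity.** These are immediate.
- **Prefixing.** Neither side is forked.
- **Choice.** Use (S) and induction.
- **Parallel composition,** from $p_1=q_1$ and $p_2=q_2$. If $p_1,p_2$ are live, so are $q_1,q_2$, and both sides are forked. Otherwise $p_j$ and $q_j$ are dead for some $j$. Use (Z) and induction.

Both sides of $e_n$ are good and only one is forked. Hence $\mathcal E\nvdash e_n$. ∎

## 4. Proof of Theorem B

Terms are now $\mathrm{CCS_{LC}}$ terms, and $\vdash$ means derivability from the following system $\mathcal E_{\rm RBB}$ of [1]. It is finite when the set of actions is finite.

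$$\begin{array}{llll}
\mathrm{A0}& x+0=x & \mathrm{C0}& 0\mid x=0\\
\mathrm{A1}& x+y=y+x & \mathrm{C1}& x\mid y=y\mid x\\
\mathrm{A2}& (x+y)+z=x+(y+z) & \mathrm{C2}& (x\mid y)\mid z=x\mid(y\mid z)\\
\mathrm{A3}& x+x=x & \mathrm{C3}& (x+y)\mid z=x\mid z+y\mid z\\
\mathrm{L0}& 0\lfloor x=0 & \mathrm{C4}& \alpha.x\mid\bar\alpha.y=\tau.(x\parallel y)\\
\mathrm{L1}& \mu.x\lfloor y=\mu.(x\parallel y) & \mathrm{C5}& \alpha.x\mid\beta.y=0\quad(\beta\ne\bar\alpha)\\
\mathrm{L2}& (x\lfloor y)\lfloor z=x\lfloor(y\parallel z) & \mathrm{C6}& (x\lfloor y)\mid z=(x\mid z)\lfloor y\\
\mathrm{L3}& x\lfloor 0=x & \mathrm{C7}& (x\mid y)\mid z=0\\
\mathrm{L4}& (x+y)\lfloor z=x\lfloor z+y\lfloor z & \mathrm{P}& x\parallel y=x\lfloor y+y\lfloor x+x\mid y\\
\mathrm{TL}& x\lfloor\tau.y=x\lfloor y & \mathrm{TB}& \mu.(\tau.(x+y)+y)=\mu.(x+y)
\end{array}$$

The system is sound for $\sim_{rb}$. The axioms other than TL and TB are standard laws of strong bisimilarity [6]. Those two follow from $\tau.q\sim_b q$ and $\tau.(p+q)+q\sim_b p+q$.

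### Normal forms and cancellation

A *head* is a term $\mu$, $x$, $x\mid\alpha$ or $x\mid y$, where $x,y$ are variables. We identify $x\mid y$ with $y\mid x$, using C1.

A *normal form* is a finite sum $\sum_i h_i\lfloor N_i$, where the $h_i$ are heads and the $N_i$ are normal forms. The empty sum is $0$ and has height $0$. Any other normal form has height $1+\max_i\mathrm{height}(N_i)$.

**Lemma 4.** *Every term is provably equal to a normal form.*

*Proof.* We have $\vdash x=x\lfloor0$. Axioms P, L0, L3, C0 and A0–A3 give $\vdash0\parallel x=x$, so L1 gives $\vdash\mu.x=\mu\lfloor x$. Sums are immediate. It remains to normalise $N\lfloor M$, $N\mid M$ and $N\parallel M$ for normal forms $N=\sum_i h_i\lfloor N_i$ and $M=\sum_j g_j\lfloor M_j$.

Use induction on the sum of the heights. The zero and distribution laws, with L2, C1 and C6, give
$$\vdash N\lfloor M=\sum_i h_i\lfloor(N_i\parallel M),\qquad \vdash N\mid M=\sum_{i,j}(h_i\mid g_j)\lfloor(M_j\parallel N_i).$$
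The inner parallel compositions have normal forms by induction.

Each $h_i\mid g_j$ is provably a head or $0$, and in the latter case L0 removes the summand. Indeed, if either operand is a communication merge, use C1 and C7. This also covers an operand $\tau$, since $\vdash\tau=a\mid\bar a$. If both are visible actions, use C4 or C5. The remaining cases are heads up to C1.

Finally, P reduces $N\parallel M$ to the cases just treated. ∎

**Lemma 5.** *If $a^k\parallel p\sim_b a^k\parallel q$, then $p\sim_b q$.*

*Proof.* Consider the processes $r$ such that $p$ or $q$ is branching bisimilar to $a^j\parallel r$ for some $j\ge0$. One example is $p$ itself. Choose such an $r$ with the fewest prefixes, and by symmetry assume $q\sim_b a^j\parallel r$.

Then $a^k\parallel p\sim_b a^{k+j}\parallel r$. The left side can reach $0\parallel p$. Hence $p\sim_b a^m\parallel r'$ for some $m$ and some $r'$ reachable from $r$. Minimality forces $r'=r$. By Lemma 1 and the hypothesis, $\mathrm{lo}(p)=\mathrm{lo}(q)$. So $m=j$, and $p\sim_b q$. ∎

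### The substitution

Fix two normal forms $N_0,M_0$ such that $N_0=M_0$ is sound for $\sim_{rb}$. By Lemma 4 and soundness, it suffices to prove $\vdash N_0=M_0$.

Let $s\ge1$ bound their heights, and let $V$ be their set of variables. Let $B$ be a finite set of visible actions, closed under complement, that contains $a$ and all their visible actions. From now on, normal forms have height at most $s$, variables in $V$ and visible actions in $B$.

Put $d=2s+1$. Give the pairs $(x,\alpha)\in V\times B$ distinct codes $c(x,\alpha)\in\{d^2,d^3,d^4,\dots\}$, and define
$$\sigma(x)=\sum_{\alpha\in B}\bigl(\alpha.a^{d}+\alpha.a^{c(x,\alpha)}\bigr).$$
Variables outside $V$ are sent to $0$.

Call $(\mu,k)$ a *move* of a head $h$ if $\sigma(h)$ has a $\mu$-transition to a process strongly bisimilar to $a^k$. With $C(x,\alpha)=\{d,c(x,\alpha)\}$, the moves are as follows. The last column singles out one move of each head.

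| Head | Moves | Signature move |
|---|---|---|
| $\mu$ | $(\mu,0)$ | $(\mu,0)$ |
| $x$ | $(\alpha,k)$ with $\alpha\in B$, $k\in C(x,\alpha)$ | $(a,c(x,a))$ |
| $x\mid\alpha$ | $(\tau,k)$ with $k\in C(x,\bar\alpha)$ | $(\tau,c(x,\bar\alpha))$ |
| $x\mid y$ | $(\tau,k+l)$ with $k\in C(x,\alpha)$, $l\in C(y,\bar\alpha)$, $\alpha\in B$ | $(\tau,c(x,a)+c(y,\bar a))$ |

Up to strong bisimilarity of targets, the transitions of $\sigma(h\lfloor N)$ are exactly
$$\sigma(h\lfloor N)\xrightarrow{\mu}a^k\parallel\sigma(N),\qquad(\mu,k)\text{ a move of }h.\tag{1}$$

*The signature move of a head is not a move of any other head.* Indeed, each number in the table is a sum of at most two powers of $d\ge3$, so its base-$d$ digits determine those powers. For a signature move, the powers and the label identify the head.

**Lemma 6.** *Let $N,M$ be normal forms and let $k,l\ge0$ be multiples of $d$. If $a^k\parallel\sigma(N)\sim_b a^l\parallel\sigma(M)$, then $k=l$ and $\sigma(N)\sim_b\sigma(M)$.*

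*Proof.* Among the moves with a given head and label, the least number is $0$, $d$ or $2d$, and the greatest is a multiple of $d^2$. The label itself has weight $-1$, $0$ or $1$. By (1), Lemma 1 and induction on $m$, every normal form $K$ of height at most $m$ therefore satisfies:

- $-m\le\mathrm{lo}(\sigma(K))\le m(2d+1)$;
- $\mathrm{hi}(\sigma(K))$ is within $m$ of a multiple of $d^2$.

Lemma 1 also gives
$$k-l=\mathrm{lo}(\sigma(M))-\mathrm{lo}(\sigma(N))=\mathrm{hi}(\sigma(M))-\mathrm{hi}(\sigma(N)).$$
By the first expression, $|k-l|\le s(2d+2)=d^2-1$. By the second, $k-l$ is within $2s<d$ of a multiple of $d^2$. As $d$ divides $k-l$, it equals that multiple. Hence $k=l$, and Lemma 5 finishes the proof. ∎

A transition $p\xrightarrow{\tau}p'$ is *inert* if $p'\sim_b p$. A summand $h\lfloor N'$ of $N$ is *inert* if $h=\tau$ and $\sigma(N')\sim_b\sigma(N)$.

**Lemma 7.** *Let $N,M$ be normal forms, and let $h\lfloor N'$ be a summand of $N$.*

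*(a) If this summand contributes an inert transition to $\sigma(N)$, then it is inert.*

*(b) Suppose each transition $\sigma(h\lfloor N')\xrightarrow{\mu}p$ is matched by some $\sigma(M)\xrightarrow{\mu}q\sim_b p$. Then $M$ has a summand $h\lfloor M'$ with $\sigma(N')\sim_b\sigma(M')$.*

*Proof.* (a) By (1), $a^k\parallel\sigma(N')\sim_b a^0\parallel\sigma(N)$ for some move $(\tau,k)$ of $h$. Lemma 6 gives $\sigma(N')\sim_b\sigma(N)$ and $k=0$, so $h=\tau$.

(b) Take the transition given by the signature move $(\mu,k)$ of $h$. It is matched through a summand $g\lfloor M'$ of $M$ and a move $(\mu,l)$ of $g$. Lemma 6 gives $\sigma(N')\sim_b\sigma(M')$ and $k=l$, so $g=h$. ∎

### Completeness

**Lemma 8.** *Let $N,M$ be normal forms with $\sigma(N)\sim_b\sigma(M)$. Then $\vdash\tau.N=\tau.M$. Hence, by TL, $\vdash h\lfloor N=h\lfloor M$ for every head $h$.*

*Proof.* Use induction on the total size of $N$ and $M$. If they have inert summands $\tau\lfloor N'$ and $\tau\lfloor M'$ respectively, three uses of the induction hypothesis give
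$$\vdash\tau.N=\tau.M'=\tau.N'=\tau.M.$$

Otherwise, assume by symmetry that $M$ has no inert summand. By Lemma 7(a), $\sigma(M)$ has no inert transition. By stuttering, it therefore matches each non-inert transition of $\sigma(N)$ in a single step.

Let $K$ be the sum of the non-inert summands of $N$. By both parts of Lemma 7 and induction, each of these is provably equal to a summand of $M$. Thus $\vdash M=M+K$.

If $N$ has no inert summand either, this says $\vdash M=M+N$. By symmetry $\vdash N=N+M$, and so $\vdash N=M$.

If $N$ has inert summands, then each of them, say $\tau\lfloor N'$, satisfies $\vdash\tau\lfloor N'=\tau.N'=\tau.M$ by induction. Hence $\vdash N=\tau.M+K$, and TB gives
$$\vdash\tau.N=\tau.(\tau.(M+K)+K)=\tau.(M+K)=\tau.M.\qquad∎$$

*Proof of Theorem B.* We have $\sigma(N_0)\sim_{rb}\sigma(M_0)$, so each side matches every transition of the other in a single step. By Lemmas 7(b) and 8, each summand of either normal form is provably equal to a summand of the other. Axioms A0–A3 give $\vdash N_0=M_0$. ∎

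## References

1. L. Aceto, V. Castiglioni, A. Ingólfsdóttir, B. Luttik. On the axiomatisation of branching bisimulation congruence over CCS. *CONCUR 2022*, LIPIcs 243. Full version: arXiv:2206.13927.
2. L. Aceto, V. Castiglioni, A. Ingólfsdóttir, B. Luttik. Non finite axiomatisability of weak bisimulation-based congruences. *Theoret. Comput. Sci.* 1054 (2025), 115453.
3. L. Aceto, V. Castiglioni, A. Ingólfsdóttir, B. Luttik. Axiomatising weak bisimulation congruences over CCS with left merge and communication merge. *Theoret. Comput. Sci.* 1047 (2025), 115325.
4. F. Moller. The importance of the left merge operator in process algebras, *ICALP 1990*; and The nonexistence of finite axiomatisations for CCS congruences, *LICS 1990*, 142–153.
5. L. Aceto, E. Anastasiadi, V. Castiglioni, A. Ingólfsdóttir, B. Luttik. In search of lost time: Axiomatising parallel composition in process algebras. *LICS 2021*. arXiv:2105.00735.
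6. L. Aceto, W. Fokkink, A. Ingólfsdóttir, B. Luttik. A finite equational base for CCS with left merge and communication merge. *ACM Trans. Comput. Log.* 10 (2009). arXiv:cs/0608001.
7. L. Aceto, W. Fokkink, A. Ingólfsdóttir, B. Luttik. CCS with Hennessy's merge has no finite-equational axiomatization. *Theoret. Comput. Sci.* 330 (2005), 377–405.
8. L. Aceto, W. Fokkink, R. van Glabbeek, A. Ingólfsdóttir. Axiomatizing prefix iteration with silent steps. *Inform. and Comput.* 127 (1996), 26–40.
9. R. Milner. *Communication and Concurrency*. Prentice Hall, 1989.
10. R. van Glabbeek, W. P. Weijland. Branching time and abstraction in bisimulation semantics. *J. ACM* 43 (1996), 555–600.
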